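\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[A short proof of local uniqueness for $a(x,u)$]
{A short proof that Cauchy data locally determine a general nonlinearity $a(x,u)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johansson, Nurminen and Salo proved that the Cauchy data of
$\Delta u+a(x,u)=0$ determine $a$, up to gauge, near the graph of a given
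solution, with no sign or well-posedness assumption. We give a short proof of
their theorem. After $a$ is truncated, one contraction argument parametrizes
all bounded solutions in a cube by harmonic functions, and solutions that agree
near the boundary have the same parameter even if they belong to different
nonlinearities. This makes Fredholm theory, the separate construction of a
second solution map, and Runge approximation unnecessary. It also gives a lower
bound for the size of the set where $a$ is determined.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation}

Fix $0<\alpha<1$ and a bounded domain $\Om\subset\R^n$, $n\ge2$, with smooth
boundary. We are concerned with recovering a real function $a=a(x,z)$ on
$\ol\Om\times\R$ from the Cauchy data $(u|_{\p\Om},\p_\nu u|_{\p\Om})$ of
solutions of
\begin{equation}\label{eq:main}
\Delta u+a(x,u)=0\quad\text{in }\Om .
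\end{equation}
The Dirichlet problem for \eqref{eq:main} may be ill-posed, so the measurements
are described by sets. For $w\in C^{2,\alpha}(\ol\Om)$ and $\delta>0$, let
$C_a^{w,\delta}$ be the set of Cauchy data of those solutions
$u\in C^{2,\alpha}(\ol\Om)$ of \eqref{eq:main} for which
$\norm{u-w}_{C^{2,\alpha}(\ol\Om)}\le\delta$.

Isakov \cite{Isa93} had the idea of differentiating nonlinear boundary
measurements in order to reach a linear inverse problem. It was applied to
\eqref{eq:main} in \cite{IS94,IN95,Sun10}, under conditions on $\p_z a$ that
make the Dirichlet problem well-posed. Higher order linearization
\cite{FO20,LLLS21} needs no sign condition, but it gives only the Taylor
coefficients of $a$ in $z$.

Johansson, Nurminen and Salo \cite{JNS23} recovered $a$ in a full neighborhood
of the graph of an arbitrary solution. In \cite{JNS26} they shortened the
argument and extended it to nonlinearities that are only $L^r$ in $x$; that is
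the simplest earlier proof we know of. The same scheme was used for a
biharmonic equation in \cite{NS25}.

\subsection*{Results}

We give a new proof of the main result of \cite{JNS23}, Theorem 1.2 there, and
of its special case, Theorem 1.1 there. The special case concerns two equations
that share a solution.

\begin{Theorem}[\cite{JNS23}]\label{thm:common}
Suppose that $a_1,a_2\in C^3(\R,C^{2,\alpha}(\ol\Om))$, that
$w\in C^{2,\alpha}(\ol\Om)$ solves \eqref{eq:main} both for $a_1$ and for
$a_2$, and that $C_{a_1}^{w,\delta}\subseteq C_{a_2}^{0,C}$ for some
$\delta,C>0$. Then, for some $\eps>0$,
\[
a_1(x,w(x)+\lambda)=a_2(x,w(x)+\lambda),\qquad x\in\ol\Om,\ |\lambda|\le\eps .
\]
\end{Theorem}

In general there is an obstruction to uniqueness, found by Sun \cite{Sun10}. If
$\varphi\in C^{2,\alpha}(\ol\Om)$ has zero Cauchy data, then
$u\mapsto u-\varphi$ preserves Cauchy data and takes the solutions for $a$ to
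the solutions for
\[
T_\varphi a(x,z)=\Delta\varphi(x)+a(x,z+\varphi(x)).
\]
The main theorem says that locally there is no other obstruction.

\begin{Theorem}[\cite{JNS23}]\label{thm:gauge}
Suppose that $a_1,a_2\in C^3(\R,C^{2,\alpha}(\ol\Om))$, that
$w_1\in C^{2,\alpha}(\ol\Om)$ solves \eqref{eq:main} for $a_1$, and that
$C_{a_1}^{w_1,\delta}\subseteq C_{a_2}^{0,C}$ for some $\delta,C>0$. Then
exactly one solution $w_2\in C^{2,\alpha}(\ol\Om)$ of \eqref{eq:main} for $a_2$
has the Cauchy data of $w_1$. With $\varphi=w_2-w_1$ we have, for some
$\eps>0$,
\begin{equation}\label{eq:conclusion}
a_1(x,w_1(x)+\lambda)=T_\varphi a_2(x,w_1(x)+\lambda),
\qquad x\in\ol\Om,\ |\lambda|\le\eps .
\end{equation}
\end{Theorem}

\begin{Remark}\label{rem:eps}
In \cite{JNS23} the number $\eps$ comes from a compactness argument. The proof
below gives $\eps=c\min\{\delta,1\}$, where $c>0$ depends only on $\Om$,
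$\alpha$ and upper bounds for
\[
C,\qquad \norm{w_1}_{C^{2,\alpha}(\ol\Om)},\qquad
\norm{\p_za_j}_{C^\alpha(\ol\Om\times[-N,N])}\quad(j=1,2),
\]
with $N=\norm{w_1}_{L^\infty}+3C+1$. No further derivatives of $a_j$ are used.
We do not treat the $L^r$ nonlinearities of \cite{JNS26}.
\end{Remark}

For $a_j=q_j(x)z$, Theorem \ref{thm:common} is a uniqueness theorem for the
linear Calder\'on problem. Like the earlier proofs, ours takes the linear result
as known. We use it in the following form.

\begin{Theorem}[Linear uniqueness]\label{thm:linear}
Let $B\subset\R^n$, $n\ge2$, be a ball and let $q_1,q_2\in L^\infty(B)$. If the
two sets
\[
\{(v|_{\p B},\p_\nu v|_{\p B}) : v\in H^1(B),\ (\Delta+q_j)v=0\},\qquad j=1,2,
\]
are equal, then $q_1=q_2$.
\end{Theorem}

For $n\ge3$ see \cite{SU87,NSU88} and the survey \cite{Uhl09}. For $n=2$ this is
\cite[Theorem 2.2]{BIY15}, which builds on \cite{Buk08}. The only other facts
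about elliptic equations that we quote are the textbook interior estimates
\eqref{eq:interior} and \eqref{eq:schauder}.

\subsection*{Methods}

The hypothesis matches each solution for $a_1$ near $w_1$ with a solution for
$a_2$. To linearize, one must know that the second depends differentiably on the
first, and this is where most of the work in \cite{JNS23,JNS26} goes. Those
papers construct a local solution map for $a_1$ by Fredholm theory and the
implicit function theorem. They then construct a different map for $a_2$, using
stability estimates for the Cauchy problem, a projection defined by a fourth
order boundary value problem, and the implicit function theorem again.

We replace all of these steps by one construction. We subtract the background
solutions, and truncate and extend the nonlinearities to functions $b_j$ on
$Q\times\R$, where $Q\supset\ol\Om$ is a cube. Fourier series give a right
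inverse $G$ of $\Delta$ on $Q$ that is as small as we like in a suitable norm.
Hence the maps
\[
F_j(u)=u+G\,b_j(x,u)
\]
are global diffeomorphisms of $L^\infty(Q)$, and they take solutions to harmonic
functions. On solutions we have $F_j(u)=u-G\Delta u$, an expression in which
$b_j$ does not appear. Since $G$ is also a \emph{left} inverse of $\Delta$ on
compactly supported functions, this expression depends only on the values of $u$
near $\p Q$. The matching of solutions is therefore the map $F_2^{-1}\circ F_1$,
which is $C^1$. Theorem \ref{thm:linear} then shows that it is the identity on
small solutions.

One also needs a solution of the linearized equation that is nonzero at a given
point. The earlier proofs get it from Runge approximation. We write it down
using three operators of the same type as $G$.

Several ingredients are borrowed. The operator $G$ is H\"ahner's periodic
version \cite{Hah96} of the Faddeev Green operator, here with a real exponent.
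Its bound is a Carleman estimate with linear weight, which follows from
Parseval's identity. For linear equations, $u+G(qu)=h$ is the integral equation
behind complex geometrical optics solutions, and both its relation to boundary
data and the gluing of solutions across $\p\Om$ are familiar from
\cite{SU87,Nac88}. Truncating a nonlinearity and contracting in an exponentially
weighted norm is standard for ordinary differential equations. The order of the
last steps (identify the linearizations, show that the gauge is constant, apply
the intermediate value theorem) is that of \cite{JNS23}. Our contribution is the
common parametrization for the two nonlinear equations, together with the
substitute for Runge approximation.

Section \ref{sec:map} constructs $G$ and the solution map. Section
\ref{sec:lin} proves Theorems \ref{thm:common} and \ref{thm:gauge}. The
nonvanishing linear solution is constructed in Appendix \ref{sec:point}, which
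uses only Section \ref{sec:map}.

\section{A global solution map}\label{sec:map}

A dilation changes $\delta$, $C$ and the norms in Remark \ref{rem:eps} only by
factors depending on $\Om$ and $\alpha$. We may therefore assume that
\[
\ol\Om\subset Q=(-\pi,\pi)^n .
\]
Let $X=L^\infty(Q;\R)$, with norm $\norm{\cdot}_\infty$, and let
$\cH\subset X$ be the subspace of harmonic functions. For $\tau\in\R$ put
\[
\norm{f}_\tau=\norm{e^{-\tau x_1}f}_{L^2(Q)} .
\]
Equations are understood in the sense of distributions.

We recall the interior estimates. Let $U\Subset V$ be bounded open sets, and let
$u\in L^2(V)$ solve $(\Delta+q)u=f$, where $|q|\le L$ and $f\in L^{2n}(V)$. Then
$u\in C^1(V)$ and
\begin{equation}\label{eq:interior}
\sup_U\,(|u|+|\nabla u|)\le K\bigl(\norm{u}_{L^2(V)}+\norm{f}_{L^{2n}(V)}\bigr),
\end{equation}
with $K$ depending only on $n$, $L$ and $\operatorname{dist}(U,\p V)$. This
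follows from \cite[Theorems 8.17 and 9.11]{GT01} and Sobolev embedding. If in
addition $f=0$, $q\in C^\alpha(\ol V)$ and $\Om\Subset V$, then
$u\in C^{2,\alpha}(\ol\Om)$ and
\begin{equation}\label{eq:schauder}
\norm{u}_{C^{2,\alpha}(\ol\Om)}\le K\norm{u}_{L^\infty(V)},
\end{equation}
with $K$ depending only on $\Om$, $V$, $\alpha$ and a bound for
$\norm{q}_{C^\alpha(\ol V)}$ \cite[Corollary 6.3 and Theorem 9.19]{GT01}.

The first lemma provides the inverse of the Laplacian.

\begin{Lemma}\label{lem:G}
For each real $\tau\ne0$ there is a linear operator $G_\tau\colon X\to X$ such
that
\begin{enumerate}
\item[(a)] $\Delta G_\tau f=f$ for all $f\in X$;
\item[(b)] $G_\tau\Delta\phi=\phi$ if $\phi,\Delta\phi\in X$ and $\phi$ has
compact support in $Q$;
\item[(c)] $\norm{G_\tau f}_\tau\le|\tau|^{-1}\norm{f}_\tau$;
\item[(d)] $\norm{G_\tau f}_\infty\le K_\tau\norm{f}_{L^{2n}(Q)}$, where
$K_\tau$ depends only on $n$ and $\tau$.
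\end{enumerate}
\end{Lemma}

\begin{proof}
The functions
\[
E_\xi(x)=e^{\tau x_1+i\xi\cdot x},\qquad \xi\in(\Z+\tfrac12)\times\Z^{n-1},
\]
form an orthogonal basis of complex $L^2(Q)$ for the norm $\norm{\cdot}_\tau$.
The coefficients of $f$ are $f_\xi=(2\pi)^{-n}\int_Q fE_\xi^{-1}\,dx$. Both
$E_\xi$ and $E_\xi^{-1}$ satisfy $\Delta E=\mu_\xi E$, where
\[
\mu_\xi=\tau^2-|\xi|^2+2i\tau\xi_1,\qquad |\mu_\xi|\ge2|\tau\xi_1|\ge|\tau| .
\]
Define $G_\tau f=\sum_\xi\mu_\xi^{-1}f_\xi E_\xi$. This is real when $f$ is,
because conjugation exchanges the terms $\xi$ and $-\xi$. Termwise
differentiation gives (a), and Parseval's identity gives (c). Integration by
parts gives $(\Delta\phi)_\xi=\mu_\xi\phi_\xi$, which is (b).

Translation by $2\pi$ along a coordinate axis multiplies every $E_\xi$ by the
same constant, either $-e^{2\pi\tau}$ or $1$. Thus the series for $f$ and
$G_\tau f$ converge in $L^2_{\rm loc}(\R^n)$, the sums satisfy (a) in $\R^n$,
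and their Lebesgue norms on $3Q$ are controlled by those on $Q$. Now (d) follows
from (c) and \eqref{eq:interior} with $U=Q$ and $V=3Q$.
\end{proof}

Next consider a nonlinearity $b(x,z)=\int_0^zp(x,s)\,ds$, where $p$ is a Borel
function on $Q\times\R$ and, for some $L\ge1$,
\begin{equation}\label{eq:p}
|p(x,z)|\le L,\qquad |p(x,z)-p(x,z')|\le L|z-z'|^\alpha .
\end{equation}
No continuity in $x$ is required. We write $G_\tau q$ for the operator
$v\mapsto G_\tau(qv)$.

\begin{Lemma}\label{lem:S}
If $|\tau|\ge4L$, then $F(u)=u+G_\tau b(x,u)$ is a $C^1$ diffeomorphism of $X$.
Its inverse $S$ maps $\cH$ onto the set of solutions $u\in X$ of
$\Delta u+b(x,u)=0$. Moreover $S(0)=0$, the map $S$ has a Lipschitz constant
depending only on $n$, $L$ and $\tau$, and
\begin{equation}\label{eq:DS}
DS(h)=(I+G_\tau q)^{-1},\qquad q=p(x,S(h)).
\end{equation}
\end{Lemma}

\begin{proof}
Suppose that $f,u\in X$ and $|f|\le L|u|$. By Lemma \ref{lem:G}(d) and Young's
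inequality, there is $A=A(n,L,\tau)>0$ such that
\[
\norm{G_\tau f}_\infty
\le K_\tau L\norm{u}_\infty^{1-1/n}\norm{u}_{L^2(Q)}^{1/n}
\le\tfrac12\norm{u}_\infty+\tfrac A4\norm{u}_\tau .
\]
Also $\norm{G_\tau f}_\tau\le\frac14\norm{u}_\tau$ by Lemma \ref{lem:G}(c). In
the equivalent norm $\norm{u}_*=\norm{u}_\infty+A\norm{u}_\tau$ on $X$, we
therefore have
\begin{equation}\label{eq:half}
\norm{G_\tau f}_*\le\tfrac12\norm{u}_*\qquad\text{whenever }|f|\le L|u| .
\end{equation}
Since $|b(x,u)-b(x,u')|\le L|u-u'|$, the map $u\mapsto h-G_\tau b(x,u)$ is a
contraction with constant $\frac12$ for every $h\in X$. Hence $F$ is bijective
and $S$ has Lipschitz constant $2$ in the norm $\norm{\cdot}_*$. Clearly
$F(0)=0$.

By \eqref{eq:p},
\begin{equation}\label{eq:taylor}
|b(x,u+v)-b(x,u)-p(x,u)v|\le L|v|^{1+\alpha},
\end{equation}
and $u\mapsto p(x,u)$ is continuous on $X$. So $F$ is $C^1$, with
$DF(u)=I+G_\tau p(x,u)$. This operator is invertible by \eqref{eq:half}, and the
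inverse function theorem shows that $S$ is $C^1$ and satisfies \eqref{eq:DS}.
Finally $\Delta F(u)=\Delta u+b(x,u)$, so $u$ is a solution exactly when
$F(u)\in\cH$.
\end{proof}

The lemma applies in particular to $b=q(x)z$ with $|q|\le L$. Thus
$(I+G_\tau q)^{-1}$ maps $\cH$ onto the bounded solutions of $(\Delta+q)v=0$ in
$Q$, and its norm on $X$ is bounded in terms of $n$, $L$ and $\tau$.

\section{First linearization}\label{sec:lin}

Assume the hypotheses of Theorem \ref{thm:gauge}. The inclusion of Cauchy data
sets provides a solution $w_2$ for $a_2$ that has the Cauchy data of $w_1$ and
satisfies $\norm{w_2}_{C^{2,\alpha}(\ol\Om)}\le C$.

We first put both equations in the form of Lemma \ref{lem:S}. Let $M=2C+1$ and
$\chi(z)=\max\{-M,\min\{z,M\}\}$, and set
\[
p_j(x,z)=\p_za_j\bigl(x,w_j(x)+\chi(z)\bigr),\qquad (x,z)\in\ol\Om\times\R .
\]
Choose $L\ge1$ that bounds $|p_j|$ and the $\alpha$-H\"older constant of $p_j$
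in $(x,z)$, for $j=1,2$. It depends only on the quantities in Remark
\ref{rem:eps}. Extend $p_1$ to $Q\times\R$ with the same two bounds, for example
by McShane's formula
\[
p_1(\zeta)=\min\Bigl\{L,\ \inf_{\zeta'\in\ol\Om\times\R}
\bigl(p_1(\zeta')+L|\zeta-\zeta'|^\alpha\bigr)\Bigr\},
\]
and put $p_2(x,z)=p_1(x,z)$ for $x\in Q\setminus\ol\Om$. Both functions satisfy
\eqref{eq:p}. The nonlinearities $b_j(x,z)=\int_0^zp_j(x,s)\,ds$ agree for
$x\notin\ol\Om$, and
\begin{equation}\label{eq:b}
b_j(x,z)=a_j(x,w_j(x)+z)+\Delta w_j(x),\qquad x\in\ol\Om,\ |z|\le M .
\end{equation}
So if $|u|\le M$, then $w_j+u$ solves \eqref{eq:main} for $a_j$ exactly when
$\Delta u+b_j(x,u)=0$ in $\Om$.

Let $G=G_{4L}$, and let $F_j$ and $S_j$ be the maps given by Lemma \ref{lem:S}
for $b_j$ and $\tau=4L$. In this section $K$ and $c$ denote positive constants
that depend only on $\Om$, $\alpha$ and $L$. We write
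$\cH_\eta=\{h\in\cH:\norm{h}_\infty<\eta\}$.

If $\phi\in C^2(\ol\Om)$ has zero Cauchy data, Green's formula shows that the
Laplacian of its zero extension is the zero extension of $\Delta\phi$. Hence
Lemma \ref{lem:G}(b) applies to such functions. This is how the boundary
measurements enter.

\begin{Lemma}\label{lem:outside}
There is $\eta=c\min\{\delta,1\}$ such that $S_1(h)=S_2(h)$ in
$Q\setminus\ol\Om$ for all $h\in\cH_\eta$.
\end{Lemma}

\begin{proof}
Let $h\in\cH_\eta$ and $u_1=S_1(h)$. Then $\norm{u_1}_\infty\le K\eta\le1$ if
$c$ is small, and
\[
(\Delta+m)u_1=0\ \text{ in }Q,\qquad m(x)=\int_0^1p_1(x,su_1(x))\,ds .
\]
Fix a cube $Q'$ with $\Om\Subset Q'\Subset Q$. Since $|m|\le L$, estimate
\eqref{eq:interior} gives $|\nabla u_1|\le K$ in $Q'$. Hence
$\norm{m}_{C^\alpha(\ol{Q'})}\le K$, and \eqref{eq:schauder} gives
$\norm{u_1}_{C^{2,\alpha}(\ol\Om)}\le K\eta\le\delta$ if $c$ is small.

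The Cauchy data of $w_1+u_1$ thus lie in $C_{a_1}^{w_1,\delta}$. By hypothesis
they are also the Cauchy data of a solution for $a_2$ of norm at most $C$, which
we write as $w_2+u_2$. Then $|u_2|\le2C\le M$, so $\Delta u_2+b_2(x,u_2)=0$ in
$\Om$, and $u_2-u_1$ has zero Cauchy data. Set $u_2=u_1$ in $Q\setminus\ol\Om$.
As $b_1=b_2$ there, we obtain
\[
\Delta(u_2-u_1)=b_1(x,u_1)-b_2(x,u_2)\quad\text{in }Q .
\]
Applying $G$ and Lemma \ref{lem:G}(b) gives $F_2(u_2)=F_1(u_1)=h$. Therefore
$S_2(h)=u_2$, which equals $u_1$ outside $\ol\Om$.
\end{proof}

We now differentiate this identity, and use the linear theorem to extend it into
$\Om$.

\begin{Lemma}\label{lem:inside}
$S_1(h)=S_2(h)$ in all of $Q$ for every $h\in\cH_\eta$.
\end{Lemma}

\begin{proof}
Fix $h\in\cH_\eta$ and let $q_j=p_j(x,S_j(h))$. By Lemma \ref{lem:outside},
$q_1=q_2$ outside $\ol\Om$. Differentiating the identity of that lemma in a
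direction $g\in\cH$ and using \eqref{eq:DS}, we get
\begin{equation}\label{eq:linout}
(I+Gq_1)^{-1}g=(I+Gq_2)^{-1}g\quad\text{in }Q\setminus\ol\Om .
\end{equation}

Extend $q_1$ and $q_2$ by zero to an open ball $B\supset\ol Q$, and let
$v_1\in H^1(B)$ be a real solution of $(\Delta+q_1)v_1=0$. By
\eqref{eq:interior} it is bounded on $Q$, so $v_1|_Q=(I+Gq_1)^{-1}g$ for some
$g\in\cH$. Define
\[
v_2=(I+Gq_2)^{-1}g\ \text{ in }Q,\qquad v_2=v_1\ \text{ in }B\setminus\ol\Om .
\]
These two open sets cover $B$, and the definitions agree on their intersection
by \eqref{eq:linout}. On each set $v_2$ is $C^1$ and solves
$(\Delta+q_2)v_2=0$. Thus $v_2$ is an $H^1(B)$ solution that equals $v_1$ near
$\p B$. The indices can be exchanged, and complex solutions can be split into
real and imaginary parts. So Theorem \ref{thm:linear} applies and gives
$q_1=q_2$.

By \eqref{eq:DS}, this means that $DS_1(h)=DS_2(h)$ for all $h$ in the convex
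set $\cH_\eta$. Since $S_1(0)=S_2(0)=0$, the lemma follows.
\end{proof}

It remains to see that the graphs of the solutions $S_1(h)$ fill a neighborhood
of $\ol\Om\times\{0\}$ in $\ol\Om\times\R$.

\begin{proof}[Proof of Theorem \ref{thm:gauge}]
If $h\in\cH_\eta$ and $u=S_1(h)$, Lemma \ref{lem:inside} gives
$b_1(x,u)=-\Delta u=b_2(x,u)$ almost everywhere. By continuity on $\ol\Om$,
\begin{equation}\label{eq:graph}
b_1(x,u(x))=b_2(x,u(x))\qquad\text{for all }x\in\ol\Om .
\end{equation}

Fix $y\in\ol\Om$ and let $q=p_1(x,0)$. Lemma \ref{lem:point} provides a solution
of $(\Delta+q)v=0$ in $Q$ with $v(y)=1$ and $\norm{v}_\infty\le K$. Then
$g=v+G(qv)$ belongs to $\cH$ and $\norm{g}_\infty\le K$. Put $u_t=S_1(tg)$.
Since $tv=S_1(F_1(tv))$ and $S_1$ is Lipschitz, \eqref{eq:taylor} yields
\[
\norm{u_t-tv}_\infty\le K\norm{tg-F_1(tv)}_\infty
=K\norm{G(tqv-b_1(x,tv))}_\infty\le K|t|^{1+\alpha}.
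\]
We can therefore choose $\eps=c\min\{\delta,1\}\le1$, independent of $y$, so
that $tg\in\cH_\eta$ and $|u_t(y)-t|\le|t|/2$ for $|t|\le2\eps$. On this
interval the continuous function $t\mapsto u_t(y)$ takes every value
$\lambda\in[-\eps,\eps]$. For these $\lambda$, \eqref{eq:graph} gives
$b_1(y,\lambda)=b_2(y,\lambda)$. By \eqref{eq:b} this reads
\[
a_1(y,w_1(y)+\lambda)=\Delta(w_2-w_1)(y)+a_2(y,w_2(y)+\lambda),
\]
which is \eqref{eq:conclusion}, with $\eps$ as claimed in Remark \ref{rem:eps}.

To prove that $w_2$ is unique, let $\tilde w_2\in C^{2,\alpha}(\ol\Om)$ be
another solution for $a_2$ with the same Cauchy data, and extend
$\phi=\tilde w_2-w_2$ by zero. Both solutions are bounded, so
$|\Delta\phi|\le L'|\phi|$ for some $L'>0$. Lemma \ref{lem:G}(b) and (c) with
$\tau=2L'$ give
$\norm{\phi}_\tau=\norm{G_\tau\Delta\phi}_\tau\le\frac12\norm{\phi}_\tau$. Hence
$\phi=0$.
\end{proof}

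\begin{proof}[Proof of Theorem \ref{thm:common}]
Apply Theorem \ref{thm:gauge} with $w_1=w$. Its uniqueness statement forces
$w_2=w$, so \eqref{eq:conclusion} holds with $\varphi=0$.
\end{proof}

\appendix

\section{A solution that does not vanish at a given point}\label{sec:point}

We correct the constant function $1$ to a solution, keeping the correction small
at the given point $y$. The error $(\Delta+q)1=q$ is cut into three parts. The
part in a thin slab around $y$ is small. The part on either side of the slab is
removed by a Green operator whose output is exponentially small on the other
side.

\begin{Lemma}\label{lem:point}
Let $L\ge1$, let $q\in X$ satisfy $|q|\le L$, and let $y\in\ol\Om$. There is
$v\in X$ with $(\Delta+q)v=0$ in $Q$, $v(y)=1$ and $\norm{v}_\infty\le K$, where
$K$ depends only on $\Om$ and $L$.
\end{Lemma}

\begin{proof}
For $|\tau|\ge4L$ let $R_\tau=(I+G_\tau q)^{-1}G_\tau$. The function
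$r=R_\tau f$ satisfies $r=G_\tau(f-qr)$. Lemmas \ref{lem:G} and \ref{lem:S}
therefore give
\begin{equation}\label{eq:R}
(\Delta+q)r=f,\qquad \norm{r}_\tau\le\norm{f}_\tau,\qquad
\norm{r}_\infty\le K(n,L,\tau)\norm{f}_{L^{2n}(Q)} .
\end{equation}

Let $s=x_1-y_1$ and $0<\rho<\operatorname{dist}(\Om,\p Q)$. Write
$q=f_0+f_++f_-$, where $f_0=q\mathbf 1_{\{|s|\le2\rho\}}$ and
$f_\pm=q\mathbf 1_{\{\pm s>2\rho\}}$. For $\tau\ge4L$ put
\[
r_0=R_{4L}f_0,\qquad r_\pm=R_{\pm\tau}f_\pm,\qquad \tilde v=1-r_0-r_+-r_- .
\]
Then $(\Delta+q)\tilde v=0$. By \eqref{eq:R} we have
$\norm{r_0}_\infty\le K(n,L)\rho^{1/(2n)}$, and we fix $\rho$ so that this bound
is at most $\frac14$.

On the ball $B(y,\rho)$ we have $|s|<\rho$, so the weighted bound in
\eqref{eq:R} gives
\[
\norm{r_\pm}_{L^2(B(y,\rho))}
\le e^{\tau\rho}\norm{e^{\mp\tau s}r_\pm}_{L^2(Q)}
\le e^{\tau\rho}\norm{e^{\mp\tau s}f_\pm}_{L^2(Q)}
\le e^{-\tau\rho}\norm{q}_{L^2(Q)} .
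\]
In the same ball $(\Delta+q)r_\pm=0$. Hence
$|r_\pm(y)|\le K(n,L,\rho)e^{-\tau\rho}$ by \eqref{eq:interior}, and we fix
$\tau$ so that this bound is at most $\frac14$.

Now $\tilde v(y)\ge\frac14$. The choices of $\rho$ and $\tau$ depend only on
$\Om$ and $L$, so \eqref{eq:R} bounds $\norm{\tilde v}_\infty$ in terms of $\Om$
and $L$. Take $v=\tilde v/\tilde v(y)$.
\end{proof}

\end{document}
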